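\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short determination of the 4-genus\\ of a complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We give a short proof that, for every $p\geqslant4$, the least genus of an orientable surface in which $K_p$ has a 2-cell embedding without triangular faces is $\lceil p(p-5)/8\rceil+1$. A single induction step, the same for all $p$, adds four vertices by means of the square tiling of the torus by $K_5$. During the induction one vertex is allowed to remain split into several copies, and these are reunited at the end. The proof uses only rotation schemes, Euler's formula, and five symmetric embeddings with at most eight vertices, each checked by hand.

\medskip
\noindent{\bf Keywords:} complete graph, quadrangular embedding, genus, rotation scheme

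\section{Introduction}

Ringel and Youngs [9] found the genus of $K_p$ by constructing embeddings in which nearly every face is a triangle. Hartsfield and Ringel [4] took up the corresponding question for quadrilaterals, and showed that $K_p$ quadrangulates an orientable surface if $p=8$ or $p\equiv5\pmod 8$.

The {\it length} of a face is the length of its boundary walk. The {\it 4-genus} $\gamma_4(G)$ is the least $h$ for which $G$ has a 2-cell embedding in the orientable surface $S_h$ with no face of length less than 4. We give a new proof of the main theorem of Lawrencenko, Chen and Yang [5].

\begin{theorem}
For every $p\geqslant4$,
$$\gamma_4(K_p)=\left\lceil\frac{p(p-5)}{8}\right\rceil+1.$$
\end{theorem}

The argument in [5] treats the residues of $p$ modulo 8 separately, with families of current graphs followed by handle additions. According to Liu et al.\ [7, Section 2], its index 2 current graphs need some modification. The proof in [7] is the closest to the one given here. It passes from $K_p$ to $K_{p+8}$ by two applications of Bouchet's diamond sum [2]. For this it needs a special embedding of $K_{11}$ in $S_9$, Ringel's quadrangular embeddings of $K_{10,p-1}$ [8], and a starting embedding in each of the eight residue classes. (That paper also treats even-faced and nonorientable embeddings, which we do not consider.) The related problem of minimal quadrangulations was solved by Liu, Ellingham and Ye [6] with Hartsfield's diagonal technique. Abusaif, Singh and Sun [1] simplified that solution, again with an eight-vertex step based on subgraphs of $K_{11}$.

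Our induction goes from $p$ to $p+4$ and needs neither the embedding of $K_{11}$ nor Ringel's theorem. The step does not produce $K_{p+4}$ itself: it leaves behind a spare copy of one vertex. The point is to let these copies accumulate, because three of them can later be made into one without losing a face. The lemma that does this also performs the induction step.

Several ingredients are borrowed. Our linked pairs of vertices are Hartsfield's diagonals, and drawing paths of length 2 across a face is her disc addition; see [6, Section 3]. Attaching new vertices through the faces around an old vertex is the idea of the diamond sum construction in [7]. The exchange of two blocks of a cyclic order in Lemma 1 is a classical device, familiar in dual form from the theory of maximum genus [10].

Section 2 contains the identification lemma, Section 3 the induction, and Section 4 the deduction of Theorem 1.

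\section{Identification of vertices}

Graphs have no loops or isolated vertices, but need not be connected. A {\it rotation scheme} assigns to each vertex $v$ a cyclic permutation $\pi_v$ of the edges at $v$. Its {\it faces} are the closed walks traced by the rule that a walk entering $v$ along $e$ leaves along $\pi_v(e)$. The rotation schemes of a connected graph describe exactly its 2-cell embeddings in oriented surfaces [3, Section 3.2].

We shall specify schemes by their faces. A family of closed walks that traverses every edge once in each direction defines, by the same rule, a permutation $\pi_v$ at each vertex. It is the family of faces of a scheme precisely when every $\pi_v$ is a single cycle. The {\it excess} of a scheme with $q$ edges and $f$ faces is
$$\varepsilon=\sum_F(|F|-4)=2q-4f,$$
where $|F|$ is the length of the face $F$.

A face {\it links} two distinct vertices $u$ and $w$ if it consists of a walk from $w$ to $u$ followed by a walk from $u$ to $w$, both of length at least 2. In particular, such a face has length at least 4. Below, only pairwise nonadjacent vertices are ever identified, and all edges are kept. A face is {\it unchanged} if it remains the same cyclic sequence of directed edges.

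\begin{lemma}
Let $F_1,F_2,F_3$ be distinct faces of a scheme, where $F_i$ links $u_i$ and $w_i$, and no $u_i$ equals any $w_j$. Suppose that $w_1,w_2,w_3$ are distinct, and that $u_1,u_2,u_3$ are either distinct or all equal. Identify the $u_i$ to one vertex $u$ and the $w_i$ to one vertex $w$. The resulting graph has a scheme in which $F_1,F_2,F_3$ are replaced by three faces linking $u$ and $w$, and all other faces are unchanged. In particular, the excess is unchanged.
\end{lemma}

\begin{proof}
Write $F_i=P_iQ_i$, where $P_i$ runs from $w_i$ to $u_i$, $Q_i$ runs back, and both have length at least 2. Let $a_i$ be the last edge of $P_i$ and $b_i$ the last edge of $Q_i$. If the $u_i$ are all equal, number the faces so that $a_1,a_2,a_3$ occur in this cyclic order in the rotation at that vertex. Replace the three faces by
$$P_1Q_2,\qquad P_2Q_3,\qquad P_3Q_1 .$$
After the identification these are closed walks, and together they use the same directed edges as before. Only the permutations at $u$ and $w$ are affected. With subscripts modulo 3, the edge $a_i$ is now followed at $u$ by the former successor of $a_{i+1}$, and $b_i$ is now followed at $w$ by the former successor of $b_{i-1}$. Write the old rotations in terms of strings of edges $A_i$ and $B_i$ ending in $a_i$ and $b_i$, respectively. The changes are
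\begin{align*}
(B_1)(B_2)(B_3)&\longmapsto(B_3B_2B_1) &&\text{at $w$},\\
(A_1)(A_2)(A_3)&\longmapsto(A_1A_2A_3) &&\text{at $u$, if the $u_i$ are distinct},\\
(A_1A_2A_3)&\longmapsto(A_1A_3A_2) &&\text{at $u$, if the $u_i$ are equal}.
\end{align*}
Each result is a single cycle, as required.
\end{proof}

A {\it chain} is a sequence of at least two distinct vertices together with, for each two consecutive vertices, a face linking them. These faces are required to be distinct.

\begin{lemma}
Let $x_1,\dots,x_m$ and $y_1,\dots,y_m$ and $z_1,\dots,z_m$ be three chains in a scheme, with $3m$ distinct vertices and $3(m-1)$ distinct faces. Identify $x_i,y_i,z_i$ for each $i$. The resulting graph has a scheme of the same excess in which the $m$ identified vertices form a chain. Only the faces of the three chains are replaced. Their replacements have length at least 4 and include the faces of the new chain.
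\end{lemma}

\begin{proof}
For $i=1,\dots,m-1$ in turn, apply Lemma 1 to the $i$th faces of the three chains, taking $x_{i+1},y_{i+1},z_{i+1}$ as $w_1,w_2,w_3$. The vertices $x_i,y_i,z_i$ are distinct when $i=1$, and have already been made equal when $i>1$.
\end{proof}

\section{Nearly quadrangular embeddings}

The induction starts from four small embeddings. Their existence is known [4, 7]; we give symmetric descriptions that are quick to verify.

\begin{lemma}
For $p=5,6,7,8$, the graph $K_p$ has a scheme of excess $0,2,2,0$, respectively, in which every face is a cycle of length at least 4.
\end{lemma}

\begin{proof}
In the table, $\mathbb Q_8=\{\pm1,\pm i,\pm j,\pm k\}$ is the quaternion group. Take as faces all distinct left translates of the listed directed cycles, with $\infty$ fixed by every translation.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l}
p&\text{vertices}&\text{cycles}&\text{rotation at the identity}\\ \hline
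5&\mathbb Z_5&(0,1,3,2)&(1,3,4,2)\\ \hline
6&\mathbb Z_5\cup\{\infty\}&(\infty,0,1,3),\ (0,4,3,2,1),&(\infty,1,4,2,3)\\
 & &(0,3,1,4,2)&\\ \hline
7&\mathbb Z_6\cup\{\infty\}&(\infty,0,3,1),\ (0,1,3,4),&(\infty,3,4,1,5,2)\\
 & &(0,5,4,3,2,1)&\\ \hline
8&\mathbb Q_8&(1,i,k,-1),\ (1,-i,-1,i),&(-1,i,-i,j,-j,k,-k)\\
 & &(1,-j,-1,j),\ (1,-k,-1,k)&
\end{array}
$$
The translates passing through the identity give the permutation in the last column, where each edge is named by its other end. For example, when $p=8$ the translates
$$(-1,1,i,k),\quad(-i,1,j,i),\quad(-j,1,k,-k),\quad(-k,1,-1,-i)$$
of the first cycle give $-1\mapsto i$, $-i\mapsto j$, $-j\mapsto k$ and $-k\mapsto-1$. The other three cycles give $i\mapsto-i$, $j\mapsto-j$ and $k\mapsto-k$.

In every row this permutation is a single cycle on all the neighbors, and by translation the same holds at every group element. At $\infty$ the permutation is $t\mapsto t+2$ for $p=6$ and $t\mapsto t-1$ for $p=7$, again a single cycle. So we have a scheme of $K_p$. Its faces are quadrilaterals, apart from two pentagons when $p=6$ and one hexagon when $p=7$.
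\end{proof}

Put $n=p-1$. Consider a simple graph consisting of a complete graph on $x_1,\dots,x_n$ and one or more further vertices, called {\it poles}. The poles are pairwise nonadjacent, and each $x_i$ is adjacent to exactly one of them. Thus identifying all the poles gives $K_p$. A {\it split scheme for $K_p$} is a scheme of such a graph in which all faces have length at least 4 and the following conditions hold:

\medskip
\noindent(S1) the sequence $x_1,\dots,x_n$ is cut into intervals, each of which is a chain;

\noindent(S2) each pole is linked to $x_1$ by a face;

\noindent(S3) all the faces chosen in (S1) and (S2) are distinct.

\begin{lemma}
For every $p\geqslant5$ there is a split scheme for $K_p$ of excess 0 or 2.
\end{lemma}

\begin{proof}
{\it Basis.} For $5\leqslant p\leqslant8$, take the scheme of Lemma 3, and let any vertex $v$ be the only pole. Let $(t_1,\dots,t_n)$ be the rotation at $v$; here $n\geqslant4$. The $n$ faces at $v$ are cycles, so they are distinct. For $i<n$, the face containing the walk $t_i,v,t_{i+1}$ links $t_i$ and $t_{i+1}$. The remaining face contains a path $t_n,v,t_1,t_s$ with $1<s<n$, and it links $v$ and $t_s$. So (S1)--(S3) hold if we take $x_1,\dots,x_n$ to be
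$$t_s,\dots,t_n\mid t_1,\dots,t_{s-1}\quad(s\geqslant3),\qquad\text{or}\qquad t_2,t_1\mid t_3,\dots,t_n\quad(s=2),$$
where the bar separates two chains.

\medskip
{\it Step from $p$ to $p+4$.} Take a split scheme for $K_p$, together with a disjoint copy of the scheme of $K_5$ from Lemma 3, on the vertices $0,1,2,3,4$. Two faces of this copy are $(0,1,3,2)$ and $(0,4,2,3)$. Across the first draw $n$ paths $1,y_i,2$ side by side, and across the second draw $n$ paths $4,z_i,3$, where the $y_i$ and $z_i$ are new vertices. The two faces are thereby divided into the quadrilaterals
$$
\begin{array}{lll}
(0,1,y_1,2),\qquad&(y_i,1,y_{i+1},2)\quad(1\leqslant i<n),\qquad&(y_n,1,3,2),\\[2pt]
(0,4,z_1,3),&(z_i,4,z_{i+1},3)\quad(1\leqslant i<n),&(z_n,4,2,3).
\end{array}
$$
All faces of the new component are quadrilaterals, so the excess has not changed. The middle column makes $y_1,\dots,y_n$ and $z_1,\dots,z_n$ into chains.

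For each chain $x_a,\dots,x_b$ of (S1), apply Lemma 2 to it and the chains $y_a,\dots,y_b$ and $z_a,\dots,z_b$. Different intervals involve disjoint sets of faces and identify disjoint sets of vertices, so these applications do not interfere. Afterwards $x_i=y_i=z_i$ for every $i$, and so each $x_i$ is joined once to each of $1,2,3,4$. The graph now consists of a complete graph on
$$x_1,\dots,x_n,1,2,3,4,$$
the old poles, and one new pole $0$, whose neighbors are $1,2,3,4$. The excess is the same, and all faces have length at least 4.

By Lemma 2 the old intervals are still chains, and the faces chosen for the old poles are unchanged. Three further faces were not involved in any application of Lemma 2. They now read
$$(0,1,x_1,2),\qquad(x_n,1,3,2),\qquad(x_n,4,2,3).$$
The first links the new pole to $x_1$, and the other two make $1,2$ and $3,4$ into chains. Hence (S1)--(S3) hold, and we have a split scheme for $K_{p+4}$.
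\end{proof}

\section{Proof of Theorem 1}

Suppose that $K_p$ has a 2-cell embedding in $S_h$ with $f$ faces and excess $\varepsilon$. Substituting $4f=p(p-1)-\varepsilon$ in Euler's formula $p-\binom p2+f=2-2h$ gives
\begin{equation}
h=\frac{p(p-5)+\varepsilon}{8}+1 .
\end{equation}
If all faces have length at least 4, then $\varepsilon\geqslant0$, and therefore $h\geqslant\lceil p(p-5)/8\rceil+1$. Since $h$ is an integer, (1) also shows that equality holds whenever $0\leqslant\varepsilon<8$. It remains to find a scheme of $K_p$ with all faces of length at least 4 and with excess less than 8.

Let $p\geqslant5$, and take the split scheme of Lemma 4. As long as there are at least three poles, choose three of them as $w_1,w_2,w_3$ and apply Lemma 1 to the faces linking them to $x_1$, with $u_1=u_2=u_3=x_1$. This turns three poles into one. The excess is unchanged, all faces still have length at least 4, and the poles are still linked to $x_1$ by distinct faces. We end with one pole or two.

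If one pole is left, we have a scheme of $K_p$ of excess at most 2. If two are left, write their chosen faces as closed walks $W_1,W_2$ based at the respective poles. Identify the poles, and replace these two faces by the single closed walk $W_1W_2$. The rotations $(B_1)$ and $(B_2)$ at the poles, where $B_i$ ends in the last edge of $W_i$, become the single cycle $(B_1B_2)$. We obtain a scheme of $K_p$ with one face fewer, and hence of excess at most 6. In both cases every face has length at least 4.

Finally, for $p=4$ give each vertex $t\in\mathbb Z_4$ the rotation $(t+1,t+2,t+3)$. The faces are $(0,1,2,3)$ and $(0,2,1,3,2,0,3,1)$, so the excess is 4. This proves Theorem 1.\hfill$\square$

\section*{References}

\noindent 1. S. Abusaif, W. Singh and T. Sun, Face-simple minimal quadrangulations of surfaces, arXiv:2304.09647 (2023).

\noindent 2. A. Bouchet, Orientable and nonorientable genus of the complete bipartite graph, J. Combin. Theory Ser. B 24 (1978) 24--33.

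\noindent 3. J. L. Gross and T. W. Tucker, Topological Graph Theory, Wiley, New York, 1987.

\noindent 4. N. Hartsfield and G. Ringel, Minimal quadrangulations of orientable surfaces, J. Combin. Theory Ser. B 46 (1989) 84--95.

\noindent 5. S. Lawrencenko, B. Chen and H. Yang, Determination of the 4-genus of a complete graph (with an appendix), arXiv:1803.03855 (2018).

\noindent 6. W. Liu, M. N. Ellingham and D. Ye, Minimal quadrangulations of surfaces, J. Combin. Theory Ser. B 157 (2022) 235--262; arXiv:2106.13377.

\noindent 7. W. Liu, S. Lawrencenko, B. Chen, M. N. Ellingham, N. Hartsfield, H. Yang, D. Ye and X. Zha, Quadrangular embeddings of complete graphs and the Even Map Color Theorem, J. Combin. Theory Ser. B 139 (2019) 1--26; extended version arXiv:1606.00948.

\noindent 8. G. Ringel, Das Geschlecht des vollst\"andigen paaren Graphen, Abh. Math. Sem. Univ. Hamburg 28 (1965) 139--150.

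\noindent 9. G. Ringel and J. W. T. Youngs, Solution of the Heawood map-coloring problem, Proc. Nat. Acad. Sci. USA 60 (1968) 438--445.

\noindent 10. N. H. Xuong, How to determine the maximum genus of a graph, J. Combin. Theory Ser. B 26 (1979) 217--225.

\end{document}
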